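# Zero-drift random walks on Hadamard manifolds: sharp transience tests and a rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and King gave a recurrence–transience criterion for Markov chains in hyperbolic space. They deduced that uniformly elliptic zero-drift chains with bounded moments of order $p>2$ are transient when the curvature is at most $-k^2<0$. We extend their criterion to variable curvature, prove its transience part under the optimal moment condition, and show that for irreducible chains the transience condition is needed in only one cone. We then give a necessary and sufficient integral test, relating curvature decay to the tail of the steps, for all uniformly elliptic zero-drift chains to be transient. Finally, we remove strict negativity of the curvature: on every non-flat cocompact real-analytic Hadamard manifold, all such chains escape at linear speed.

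## 1. Setting and known results

Let $M$ be a Hadamard manifold (complete, simply connected, with sectional curvature $K\le0$) of dimension $d\ge2$. Fix $o\in M$. Put $r(x)=\operatorname{dist}(o,x)$ and $e(x)=\nabla r(x)$, and let $\theta(x)\in S_oM$ be the direction of $x$ seen from $o$. At $x=o$, take $e$ and $\theta$ to be any unit vector. Bounds on $K_{\rm rad}$ refer to the curvatures of all planes containing $e(x)$.

Let $(X_n)$ be an $M$-valued process adapted to $(\mathcal F_n)$. It need not be Markov. Write $P_n,E_n$ for regular conditional probability and expectation given $\mathcal F_n$, and put
$$V_n=\exp_{X_n}^{-1}X_{n+1},\qquad R_n=r(X_n),\qquad \Delta_n=R_{n+1}-R_n.$$
As in [AK], $X$ is *transient* if $R_n\to\infty$ a.s., and *recurrent* if $\liminf R_n$ is a.s. bounded by a constant. We use the following conditions, each required almost surely and for all $n$.

- **(T)** $P_n(|V_n|>t)\le T(t):=P(\zeta>t)$ for all $t$, where $\zeta\ge 0$ is a fixed random variable.
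- **(N)** Non-confinement: $\limsup R_n=\infty$.
- **(Z)** Zero drift: $E_nV_n=0$.
- **(E)** Uniform ellipticity: for a fixed $\varepsilon>0$, $P_n(\langle V_n,w\rangle\ge\varepsilon)\ge\varepsilon$ for all unit $w\in T_{X_n}M$.

Call $X$ *irreducible* if for every $\rho$ and every nonempty open set $G$ there is $\delta>0$ such that $P_n(X_m\in G\text{ for some }m\ge n)\ge\delta$ on $\{R_n\le\rho\}$.

Call $X$ *uniformly irreducible* if for all $\rho,\eta>0$ there are $N$ and $\delta>0$ such that
$$P_n\big(X_m\in B(y,\eta)\text{ for some }m\in[n,n+N]\big)\ge\delta\quad\text{for all }y\in B(X_n,\rho).$$
In bounded curvature this holds whenever the conditional law of $V_n$ dominates a fixed multiple of Lebesgue measure on a ball of fixed radius about $0$.

Let $\beta_x(y)=\lim_{t\to\infty}[\operatorname{dist}(y,\exp_x(-te(x)))-t]$ be the Busemann function of the ray from $x$ through $o$. Set
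$$\nu_{i,n}=E_n\big[\beta_{X_n}(X_{n+1})^i\big],\qquad \Lambda_n=2R_n\nu_{1,n}-\nu_{2,n}.$$
In constant curvature $-k^2$, the law of cosines gives
$$\beta_x(\exp_xv)=\tfrac1k\log\big(\cosh k|v|+\phi\sinh k|v|\big),\qquad \phi=\langle v,e(x)\rangle/|v|.$$
So in that case the $\nu_{i,n}$ are the quantities used in [AK].

### Previous results

The best results I know for this problem are those of Armstrong and King [AK]. They concern Markov chains satisfying (N) and $\sup_xE_x|V|^p<\infty$ for some $p>2$. This moment bound implies (T) with $E\zeta^q<\infty$ for every $q<p$.

- **[AK, Theorem 2.7].** In constant negative curvature, $X$ is transient if $\Lambda_n\ge c>0$ outside a ball. It is recurrent if $\nu_{2,n}\ge c$ and $\Lambda_n\le(1-c)\nu_{2,n}/\log R_n$ outside a ball. Their formulation, with infima and suprema over spheres, is slightly more restrictive. Their Theorem 4.3 gives coarser conditions in variable curvature $K\le-k^2$.
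- **[AK, Theorem 2.8].** If $K\le-k^2<0$, then (Z) and (E) imply transience.

By contrast, $\mathbb R^d$ carries recurrent chains satisfying (Z) and (E), for every $d$ [GMMW].

The underlying one-dimensional theory goes back to Lamperti [L]; see [MPW]. Denisov, Korshunov and Wachtel [DKW, §2] identified the role of large inward jumps in it. The radial Lyapunov function in Proposition 3 and the jumps to the origin in Lemma 4 adapt their ideas.

For continuous martingales under sectional curvature bounds, see [D, Ne]. For products of i.i.d. isometries, positive speed is classical [F, G]. Those arguments use group invariance, which is absent here.

## 2. New results

**Theorem A (classification).** Suppose that $r^2K_{\rm rad}\to-\infty$ uniformly as $r\to\infty$. Assume (N), and (T) with $E\zeta^2<\infty$. Let $c,r_0>0$.

1. Suppose $\Lambda_n\ge c$ on $\{R_n\ge r_0,\ \theta(X_n)\in U\}$, where $U\subset S_oM$ is open and nonempty. If $U=S_oM$, then $X$ is transient and $\theta(X_n)$ converges a.s. If $X$ is irreducible, then $X$ is transient for any such $U$.
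2. $X$ is recurrent if $\Lambda_n\le-c$ on $\{R_n\ge r_0\}$. It is also recurrent if $E[\zeta^2\log^+\zeta]<\infty$ and, on that event, $\nu_{2,n}\ge c$ and $\Lambda_n\le(1-c)\nu_{2,n}/\log R_n$.

The moment condition in part 1 is optimal. If $E\zeta^2=\infty$, hyperbolic space carries a recurrent Markov chain satisfying (N), with $\Lambda_n\ge3/4$ on $\{R_n\ge1\}$ and $P_n(|V_n|>t)\le T(t)$ for $t\ge1$.

Theorem A contains [AK, Theorem 2.7] and needs no lower curvature bound. It is new even for bounded steps in hyperbolic space, as the following example shows.

Let $a>0$ be continuous on $S_oM$. With probability $\min(1,a(\theta)/r)$ take a step uniform in the unit ball of the tangent space, and otherwise step by $\pm e$ with equal probabilities. Let $m>0$ be the mean of $\beta$ for the uniform step. Then $\Lambda=2ma(\theta)-1+o(1)$. So the chain is transient if $\max a>1/(2m)$ and recurrent if $\max a<1/(2m)$. The transience criterion of [AK] requires $\min a>1/(2m)$.

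A *rate* is a nonincreasing function $\kappa:[0,\infty)\to(0,\infty)$ such that $r\kappa(r)$ is nondecreasing.

**Theorem B (sharp curvature–tail test).** Let $\kappa$ be a rate with $r\kappa(r)\to\infty$.

1. Suppose $K_{\rm rad}\le-\kappa(r)^2$ for large $r$. If $X$ satisfies (Z), (E) and (T), and
$$\int_0^\infty\frac{T(t)}{\kappa(t)}\,dt<\infty,\tag{$*$}$$
then $X$ is transient and $\theta(X_n)$ converges a.s. If $\kappa=a(1+r)^{-\gamma}$ with $0\le\gamma<1$, then $(*)$ means $E\zeta^{1+\gamma}<\infty$, and moreover $\liminf R_n/n^{1/(1+\gamma)}>0$ a.s.
2. Suppose $K_{\rm rad}\ge-C\kappa(r)^2$ for large $r$, and $(*)$ fails. Then some Markov chain satisfying (Z), (E) and $P_n(|V_n|>t)\le T(t)$ for $t\ge1$ visits $o$ infinitely often a.s.
3. Suppose $K_{\rm rad}\ge-C/r^2$ for large $r$. Then there is a recurrent Markov chain satisfying (Z), (E) and $|V_n|\le1$.

Thus $(*)$ is necessary and sufficient when $K_{\rm rad}\asymp-\kappa^2$, and the hypothesis $r\kappa\to\infty$ cannot be dropped. For constant $\kappa$, the moment $p>2$ in [AK, Theorem 2.8] is replaced by the optimal condition $E\zeta<\infty$. The conclusion improves to linear speed and convergence to the boundary.

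Call $M$ *cocompact* if the images of some compact set under isometries cover $M$.

**Theorem C (rigidity).** Assume (Z), (E), and (T) with $E\zeta<\infty$. In each of the following cases there is a constant $\ell>0$ such that $\liminf R_n/n\ge\ell$ a.s.

1. The curvature of $M$ is bounded below and $\operatorname{Ric}\le-a^2<0$.
2. $M$ is non-flat, cocompact and real-analytic.
3. $M$ is non-flat and cocompact, and $X$ is uniformly irreducible.

Case 2 includes every non-flat homogeneous Hadamard manifold, such as $\mathbb H^2\times\mathbb R^k$ and the higher-rank symmetric spaces of noncompact type. The moment condition is optimal by Theorem B(2) with $\kappa=1$. Combining Theorems C(2) and B(3) gives the following.

**Corollary.** A cocompact real-analytic Hadamard manifold carries a recurrent, uniformly elliptic, zero-drift Markov chain satisfying (T) with $E\zeta<\infty$ if and only if it is Euclidean space.

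I do not know whether uniform irreducibility can be removed from Theorem C(3).

## 3. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

Define the *convexity defect*
$$D_x(v)=r(\exp_xv)-r(x)-\langle e(x),v\rangle.$$
It is nonnegative because $r$ is convex. With $D_n=D_{X_n}(V_n)$,
$$R_n=R_0+S_n+\sum_{m<n}D_m,\qquad S_n=\sum_{m<n}\langle e(X_m),V_m\rangle.\tag{1}$$
Under (Z), $S_n$ is a sum of martingale differences. Under (E), $P_n(\Delta_n\ge\varepsilon)\ge\varepsilon$. Arbitrarily long runs of such steps then occur a.s., so (E) implies (N).

Under (E) and (T), fix $L$ with $T(L)\le\varepsilon/2$. For a unit vector $w$ let
$$\mathcal C(w)=\{v:\langle v,w\rangle\ge\varepsilon,\ |v|\le L\}.$$
Then
$$P_n(V_n\in\mathcal C(w))\ge\varepsilon/2.\tag{2}$$
The map $\exp_x$ does not decrease distances, so $r(\exp_xv)\ge|r(x)e(x)+v|$. Hence
$$D_x(v)\ge\frac{\varepsilon^2}{2(r(x)+L)}\qquad\text{if }w\perp e(x)\text{ and }v\in\mathcal C(w).\tag{3}$$

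We use the standard Riccati comparison in the following form. The curvature bound is assumed at radii in $[r/2,r]$, and the conclusion holds on $e^\perp$ at radius $r$:
$$\begin{aligned}K_{\rm rad}\le-a^2&\ \Longrightarrow\ \operatorname{Hess}r\ge a\tanh(ar/2),\\ K_{\rm rad}\ge-a^2&\ \Longrightarrow\ \operatorname{Hess}r\le a\coth(ar/2)\le a+2/r.\end{aligned}\tag{4}$$

**Lemma 1.** Suppose $r^2K_{\rm rad}\to-\infty$. If $r=r(x)$ is large and $\operatorname{dist}(x,y)\le r/2$, then the angle $\alpha$ between $\theta(x)$ and $\theta(y)$ is at most $r^{-4}$, and
$$0\le r(y)-r(x)-\beta_x(y)\le r^{-7}.$$

*Proof.* By (4), $\operatorname{Hess}r\ge6/s$ on $e^\perp$ at all large radii $s$. Let $J$ be a normal Jacobi field along a ray from $o$, with $J(0)=0$ and $|J'(0)|=1$. Then $|J(s)|\ge s$ for all $s$, and $(\log|J|)'\ge6/s$ for large $s$. So $|J(s)|\ge cs^6$, and $\|d\theta\|\le Cs^{-6}$ at large radii $s$. The segment $[x,y]$ stays at radii at least $r/2$. Therefore $\alpha\le Cr^{-5}\le r^{-4}$.

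The function $\beta_x$ is convex and $1$-Lipschitz, with $\beta_x(o)=-r$ and $\nabla\beta_x(o)=\theta(x)$. Thus $r(y)\cos\alpha-r\le\beta_x(y)\le r(y)-r$. Finally, $r(y)(1-\cos\alpha)\le r^{-7}$. ∎

The next lemma is the usual Marcinkiewicz–Zygmund argument.

**Lemma 2.** Let $\xi_n$ be $\mathcal F_{n+1}$-measurable, with $E_n\xi_n=0$ and $P_n(|\xi_n|>t)\le P(\zeta>t)$. If $E\zeta^q<\infty$ for some $q\in[1,2)$, then $\sum_{m<n}\xi_m=o(n^{1/q})$ a.s.

*Proof.* Put $b_m=m^{1/q}$ and $\xi'_m=\xi_m1_{\{|\xi_m|\le b_m\}}$. Since $\sum P(\zeta>b_m)<\infty$, eventually $\xi_m'=\xi_m$. Since $\sum b_m^{-2}E[(\zeta\wedge b_m)^2]<\infty$, martingale convergence and Kronecker's lemma give $\sum_{m<n}(\xi_m'-E_m\xi'_m)=o(b_n)$. Finally, $|E_m\xi'_m|\le E[\zeta;\zeta>b_m]=o(m^{1/q-1})$. ∎

In particular, if $A_n\in\mathcal F_{n+1}$ and a.s. $P_n(A_n)\ge p$ for all large $n$, then the times at which $A_n$ occurs have lower density at least $p$ a.s.

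## 4. An escape criterion

**Proposition 3.** Assume $r^2K_{\rm rad}\to-\infty$, (N), (T), and $(*)$ for some rate $\kappa$. Let $U\subset S_oM$ be open and nonempty. Suppose that, for some $c_0>0$,
$$E_n\Delta_n-\frac{E_n[\Delta_n^2;|\Delta_n|\le R_n]}{2R_n}\ge c_0\kappa(R_n)\quad\text{on }\{R_n\ge r_0,\ \theta(X_n)\in U\}.\tag{5}$$
If $U=S_oM$, then $X$ is transient and $\theta(X_n)$ converges a.s. If $X$ is irreducible, then it is transient.

*Proof.* We construct one supermartingale that controls both the radius and the total angular movement.

**Step 1: tail estimates.** The integral $\int_0^t ds/\kappa(s)$ lies between $t/(2\kappa(t))$ and $t/\kappa(t)$. So $(*)$ is equivalent to $C_0:=E[\zeta/\kappa(\zeta)]<\infty$. The two monotonicity properties of a rate give $(\zeta\wedge r)^2/(r\kappa(r))\le\zeta/\kappa(\zeta)$. Hence, using dominated convergence for the second statement,
$$E[(\zeta\wedge r)^2]\le C_0r\kappa(r),\qquad E[(\zeta\wedge r)^2]=o(r\kappa(r))\ \text{ if }r\kappa(r)\to\infty.\tag{6}$$
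For fixed $\delta\in(0,1)$ we have $\kappa(\delta r)\le\kappa(r)/\delta$, and so
$$E[\zeta;\zeta>\delta r]\le\kappa(\delta r)E[\zeta/\kappa(\zeta);\zeta>\delta r]=o(\kappa(r)).\tag{7}$$

**Step 2: a test function.** Choose $\delta\in(0,1/2)$ so small that $a_\delta=(1+\delta)(1-\delta)^{-2-\delta}$ satisfies $(a_\delta-1)C_0\le c_0$. The function $h(s)=T(\delta s)/\kappa(s)$ is integrable. Choose a positive nondecreasing function $W\to\infty$ with $\int Wh<\infty$. Define
$$f(r)=\int_0^\infty\Big(\frac s{s+r}\Big)^\delta\big(W(s)h(s)+e^{-s}\big)\,ds,\qquad g=-f'.$$
Then $f$ is bounded, positive and decreasing to $0$. Differentiating under the integral gives
$$f''(t)\le a_\delta\, g(r)/r\qquad\text{for }t\ge(1-\delta)r.$$
For large $r$, the term $e^{-s}$ gives $g(r)\ge cr^{-1-\delta}$. The range $s\in[r/2,r]$ gives $g(r)\ge cW(r/2)T(\delta r)/\kappa(r)$. Since also $\kappa(r)\ge c/r$,
$$T(\delta r)+r^{-4}=o(g(r)\kappa(r)).\tag{8}$$

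By Taylor's theorem when $|\Delta|\le\delta r$, and trivially otherwise,
$$f(r+\Delta)-f(r)\le-g(r)\Delta+\frac{a_\delta g(r)}{2r}\Delta^21_{\{|\Delta|\le r\}}+\big(f(0)+g(r)|\Delta|\big)1_{\{|\Delta|>\delta r\}}.$$
Let $\alpha_n$ be the angle between $\theta(X_n)$ and $\theta(X_{n+1})$. When $r=R_n$ is large, Lemma 1 gives $E_n\alpha_n\le r^{-4}+\pi T(\delta r)$. Since $|\Delta_n|\le|V_n|$, estimates (5)–(8) yield, on the event in (5),
$$E_n[f(R_{n+1})+\alpha_n]-f(r)\le g(r)\kappa(r)\big(-c_0/2+o(1)\big).\tag{9}$$
The error term is deterministic. Fix $r_1\ge r_0$ beyond which (9) holds and its right side is negative.

**Step 3: escape.** Choose $u\in U$ and $\eta>0$ such that the spherical ball $B(u,2\eta)$ lies in $U$. For $\rho>r_1$ put $G_\rho=\{r>\rho,\ \theta\in B(u,\eta)\}$. If $U=S_oM$, put $G_\rho=\{r>\rho\}$ instead.

Let $\sigma$ be a stopping time with $X_\sigma\in G_\rho$ on $\{\sigma<\infty\}$. Let $\tau$ be the first $n\ge\sigma$ with $R_n<r_1$ or $\theta(X_n)\notin U$. By (9),
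$$f(R_{n\wedge\tau})+\sum_{\sigma\le m<n\wedge\tau}\alpha_m$$
is a nonnegative supermartingale from time $\sigma$ on. Its value at a finite $\tau$ is at least $\min(f(r_1),\eta)$. Thus
$$P(\tau<\infty\mid\mathcal F_\sigma)\le f(\rho)/\min(f(r_1),\eta).\tag{10}$$
On $\{\sigma<\infty=\tau\}$ the supermartingale converges, so $\sum\alpha_m<\infty$ and $f(R_n)$ converges. Hence $\theta(X_n)$ converges, and (N) forces $R_n\to\infty$.

If $U=S_oM$, then every $G_\rho$ is hit a.s., by (N). Letting $\rho\to\infty$ in (10) finishes this case.

If $X$ is irreducible, fix $\rho$ so that the bound in (10) is at most $1/2$. Let $A=\{R_n\to\infty\}$. For every $\rho'$, the probability $P_n(A)$ is bounded below on $\{R_n\le\rho'\}$ by a positive constant independent of $n$. So $\limsup P_n(A)>0$ a.s. on $A^c$. Lévy's zero–one law gives $P(A^c)=0$. ∎

## 5. Proofs of Theorems A and B

### Theorem A(1) and A(2)

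Put $\omega(r)=r^{-1}+E[\zeta^2\min(1,\zeta/r)]$. By dominated convergence, $\omega(r)\to0$. If $E[\zeta^2\log^+\zeta]<\infty$, then $\omega(r)=o(1/\log r)$, because $\min(1,\zeta/r)\log r\le1+\log^+\zeta$.

Write $r=R_n$ and $\mu_i=E_n\Delta_n^i$. Both $|\Delta_n|$ and $|\beta_{X_n}(X_{n+1})|$ are at most $|V_n|$. Applying Lemma 1 on $\{|V_n|\le r/2\}$ gives, for large $r$,
$$r|\mu_1-\nu_{1,n}|+|\mu_2-\nu_{2,n}|\le2r^{-6}+5E[\zeta^2;\zeta>r/2]\le C\omega(r).\tag{11}$$
Part 1 now follows from Proposition 3 with $\kappa=(1+r)^{-1}$.

For part 2, let $f$ be concave and increasing on $[0,\infty)$. For large $r$ let it equal $\log r$ in the first case and $\log\log r$ in the second. Use Taylor's theorem when $|\Delta|\le r/2$ and concavity otherwise. For large $r$ and all $\Delta\ge-r$ this gives
$$f(r+\Delta)-f(r)\le f'(r)\Delta+\tfrac12f''(r)\Delta^2+\frac{Cf'(r)}r\Delta^2\min(1,|\Delta|/r).$$
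Consequently, with no curvature hypothesis,
$$E_nf(R_{n+1})-f(r)\le\frac{f'(r)}{2r}\Big(2r\mu_1+\frac{rf''(r)}{f'(r)}\mu_2+C\omega(r)\Big).\tag{12}$$
Here $rf''/f'$ equals $-1$ in the first case and $-1-1/\log r$ in the second. By (11), the bracket is at most $-c+o(1)$ or $(-c^2+o(1))/\log r$, respectively. It is therefore negative beyond some radius $r_1$.

Started at any time and stopped on entering $\{r\le r_1\}$, the process $f(R_n)$ is a supermartingale bounded below, so it converges. By (N), the stopping time is a.s. finite. Hence $\liminf R_n\le r_1$ a.s. ∎

### Theorem B(1)

Let $r=r(x)$ be large, $w\perp e(x)$ and $v\in\mathcal C(w)$. Put $\varrho(t)=r(\exp_xtv)$ for $t\in[0,1]$. By (4),
$$\varrho''\ge h\,(|v|^2-\varrho'^2),\qquad h=\kappa(r)/4.$$
Also $|\varrho'|\le L$ and $|v|^2-\varrho'(0)^2\ge\varepsilon^2$.

Let $z=\varrho'(1/2)-\varrho'(0)$. If $z\le\varepsilon^2/(4L)$, then $|v|^2-\varrho'^2\ge\varepsilon^2/2$ on $[0,1/2]$, which forces $z\ge h\varepsilon^2/4$. In either case, since $\kappa$ is bounded,
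$$D_x(v)\ge z/2\ge\tfrac{\varepsilon^2}8\min(h,1/L)\ge c_1\kappa(r).$$
By (2), whenever $R_n$ is large,
$$P_n\big(D_n\ge c_1\kappa(R_n)\big)\ge\varepsilon/2.\tag{13}$$
By (Z), $E_n\Delta_n=E_nD_n\ge c_1\varepsilon\kappa(R_n)/2$. Together with (6), this proves (5) with $U=S_oM$. Proposition 3 gives transience and angular convergence.

Now let $\kappa=a(1+r)^{-\gamma}$, and put $Q_n=R_n+2\max_{m\le n}|S_m|$. By (1), $R_m\le Q_n$ for $m\le n$, and $Q_n\ge\sum_{m<n}D_m$. By (13), transience and the remark after Lemma 2, eventually $Q_n\ge cn\kappa(Q_n)$. Hence $1+Q_n\ge cn^{1/(1+\gamma)}$. Lemma 2 gives $Q_n-R_n=o(n^{1/(1+\gamma)})$, which proves the claimed rate. ∎

### The recurrent examples

**Lemma 4.** Let $\kappa$ be a rate, and let $T:[0,\infty)\to[0,1]$ be nonincreasing with $\int T/\kappa=\infty$. Let $Y$ be a Markov chain with steps of length at most $1$ and $E_xr(Y_1)-r(x)\le C\kappa(r(x))$ for all $x$. Define a chain $X$ as follows. From $x$, with probability $T(r(x))/2$, make a *special jump* $V=\pm r(x)e(x)$, with a fair random sign. Otherwise make a $Y$-step.

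Then $X$ visits $o$ infinitely often a.s., and $P_x(|V|>t)\le T(t)$ for $t\ge1$.

*Proof.* The tail bound follows from monotonicity of $T$. Since the integral diverges, $T>0$ everywhere. Put
$$g(t)=\frac1t\int_{2t}^{4t}\frac{T(s)}{\kappa(s)}\,ds,\qquad \varphi(r)=\int_0^rg(t)\,dt.$$
By Fubini's theorem, $\varphi(r)\to\infty$. For $r\ge2$ and $|t-r|\le1$ we have $[2t,4t]\subset[r,6r]$. Therefore
$$g(t)\le\frac{CT(r)}{\kappa(r)},\qquad |g'(t)|\le\frac{CT(r)}{r\kappa(r)}\le C'T(r)\quad\text{for a.e. such }t.$$
It follows that $E_x\varphi(r(Y_1))-\varphi(r(x))\le CT(r(x))$ for $r(x)\ge2$. After increasing $C$, this holds for all $x$. Thus
$$\varphi(r(Y_n))-C\sum_{m<n}T(r(Y_m))$$
is a supermartingale.

Stopping when the sum exceeds a given level shows that $\varphi(r(Y_n))$ is a.s. bounded on the event $\{\sum T(r(Y_m))<\infty\}$. But then $r(Y_n)$ is bounded, so the sum diverges. Hence that event is null.

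From any starting point, the probability that $X$ never makes a special jump is $E\prod_m(1-T(r(Y_m))/2)=0$. So there are infinitely many special jumps, and each one with negative sign lands at $o$. ∎

*Proof of B(2).* Let $Y$ have steps uniform in the unit ball of the tangent space. By (4), $\operatorname{Hess}r\le C\kappa(r)$ for large $r$. So the radial drift of $Y$, which equals $E_xD_x(V)$, is at most $C\kappa(r)$. The chain given by Lemma 4 has symmetric steps. It takes a $Y$-step with probability at least $1/2$, so it satisfies (E). ∎

*Proof of B(3).* We favour radial steps, as in [GMMW]. With probability $p$ take a step uniform in the unit ball, and otherwise step by $\pm e(x)$ with equal probabilities. Conditions (Z) and (E) hold. By (4), $\mu_1\le Cp/r$ for large $r$, while $\mu_2\ge1-p$. For small $p$, (12) with $f=\log r$ gives recurrence as before. ∎

*Optimality in Theorem A.* Suppose $E\zeta^2=\infty$. Replace $T(t)$ by $\min(T(t),1/(4t^2))$. Then $\int tT(t)\,dt$ is still infinite, because $\sum_j\min(4^jT(2^j),1/4)=\infty$.

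Let $Y$ step by $\pm e$ with probabilities $(1\pm1/r)/2$ when $r\ge1$, and by $e$ when $r<1$. Apply Lemma 4 with $\kappa=(1+r)^{-1}$. The resulting chain is recurrent. It satisfies (N), since it steps outward by $1$ with probability at least $1/4$. For $r\ge1$, writing $q=T(r)/2\le1/(8r^2)$, we have $\Lambda=(1-q)-qr^2\ge3/4$. ∎

## 6. Proof of Theorem C

Here $\operatorname{Hess}r$ can degenerate in many directions, and the step law may be supported on only $d+1$ vectors. We show that the steps nevertheless detect the convexity of $r$.

Call $x$ *$c$-good* for the origin $o$ if there is a unit vector $w\in T_xM$ with $D_x\ge c$ on $\mathcal C(w)$. By (2),
$$P_n(D_n\ge c)\ge\varepsilon/2\quad\text{whenever }X_n\text{ is }c\text{-good}.\tag{14}$$
By (1) and Lemma 2, $R_n=\sum_{m<n}D_m+o(n)$ a.s. Thus, if every point is $c$-good, then $\liminf R_n/n\ge c\varepsilon/2$.

### Case 1: negative Ricci curvature

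We show that all points are $c$-good for some $c>0$. By (3), it suffices to treat points with $r(x)\ge1$. The argument uses the centre-of-mass function of Karcher [K] and the almost linear functions of Jost and Karcher [JK].

Constants below depend only on $d,\varepsilon,L$ and the curvature bounds. Hessian comparison gives, for all $p,y\in M$,
$$\big\|\operatorname{Hess}_y\tfrac12\operatorname{dist}(p,\cdot)^2-I\big\|\le C\operatorname{dist}(p,y)^2.\tag{15}$$
Suppose $x$ is not $c$-good. Let $s\in(0,1)$ be small and put $\rho=\varepsilon s/2$. We bound $\max_{|u|=\rho}D_x(u)$ from both sides.

*Upper bound.* The set $A=\{v:|v|\le L,\ D_x(v)<c\}$ meets every $\mathcal C(w)$. By the separation theorem, its convex hull contains the open ball of radius $\varepsilon$ about $0$. So any $u$ with $|u|=\rho$ is a convex combination $\sum\lambda_isv_i$ with $v_i\in A$. Put
$$y_i=\exp_x(sv_i),\qquad z=\exp_xu,\qquad \Phi=\tfrac12\sum\lambda_i\operatorname{dist}(y_i,\cdot)^2.$$
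Then $\nabla\Phi(x)=-u$. Integrating (15) along $[x,z]$ gives $|\nabla\Phi(z)|\le Cs^3$. By convexity of $r$ at $z$,
$$\sum\lambda_ir(y_i)\ge r(z)+\Big\langle e(z),\sum\lambda_i\exp_z^{-1}y_i\Big\rangle\ge r(z)-|\nabla\Phi(z)|.$$
Convexity along each geodesic from $x$ gives $D_x(sv_i)\le c$. So the left side is at most $r(x)+\langle e(x),u\rangle+c$. Hence
$$D_x(u)\le c+Cs^3\qquad\text{for all }|u|=\rho.\tag{16}$$

*Lower bound.* Let $H=\operatorname{tr}\operatorname{Hess}r$. Since $\operatorname{Hess}r\ge0$, the Riccati equation along rays from $o$ gives
$$H'=-|\operatorname{Hess}r|^2-\operatorname{Ric}(e,e)\ge a^2-H^2.$$
As $H\to\infty$ at $o$, it follows that $H\ge a$ on $M\setminus\{o\}$.

Let $p_\pm=\exp_x(\pm\rho e(x))$ and
$$\psi=\frac{\operatorname{dist}(p_-,\cdot)^2-\operatorname{dist}(p_+,\cdot)^2}{4\rho}.$$
Then $\psi(x)=0$ and $\nabla\psi(x)=e(x)$. By (15), $\|\operatorname{Hess}\psi\|\le C\rho$ on $B(x,\rho)$. In particular $|\psi(\exp_xu)-\langle e(x),u\rangle|\le C\rho^3$ for $|u|\le\rho$.

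For small $\rho$, the function
$$r-r(x)-\psi-\frac a{8d}\operatorname{dist}(x,\cdot)^2$$
has Laplacian at least $a-C\rho-a/2\ge0$ on $B(x,\rho)$, and it vanishes at $x$. By the maximum principle, some $u$ with $|u|=\rho$ satisfies
$$D_x(u)\ge a\rho^2/(8d)-C\rho^3.$$
Comparing with (16) gives $c\ge a\varepsilon^2s^2/(32d)-Cs^3$. Fix a small $s$ for which the right side is positive. For every smaller $c$, the point $x$ must then be $c$-good. ∎

### Preparation for cases 2 and 3

By de Rham's theorem, $M=\mathbb R^k\times M_0$, where $M_0$ has no nonzero parallel vector field, and isometries preserve this splitting. Since $M$ is non-flat, $\dim M_0\ge2$. The factor $M_0$ is cocompact, and it is analytic if $M$ is.

The projection of $X$ to $M_0$ is adapted and inherits (Z), (E), (T) and, in case 3, uniform irreducibility. This is where it matters that the Markov property is not required. Projection does not increase distances. We may therefore **assume that $M$ has no nonzero parallel vector field**.

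We use three standard facts about Hadamard manifolds.

- **(F1)** Busemann functions are convex and $C^2$, with unit gradient [HI]. If $o_j$ tends to a boundary point $\xi$, then $\operatorname{dist}(o_j,\cdot)$, normalised by additive constants, converges locally uniformly to a Busemann function of $\xi$ [BH, II.8]. By convexity, the gradients also converge locally uniformly.
- **(F2)** If the two finite angles of a triangle with one ideal vertex sum to $\pi$, then the triangle bounds a flat, totally geodesic, possibly degenerate half-strip [BH, II.9.3].
- **(F3)** The union of all complete geodesics parallel to a given one is convex. It splits isometrically as $Y\times\mathbb R$, with these geodesics as the $\mathbb R$-fibres [BH, II.2.14].

**Lemma 5.** Suppose $x_j\to x$, $c_j\to0$, and $x_j$ is not $c_j$-good for the origin $o_j$. Then $\operatorname{dist}(o_j,x)\to\infty$. If moreover $o_j\to\xi$, with Busemann function $b$, then $T_xM$ has a basis $v_1,\dots,v_d$ such that $b$ is affine on each segment $[x,\exp_xv_i]$.

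*Proof.* The first claim follows from (3). For the second, choose $v_1^j,\dots,v_d^j\in T_{x_j}M$ successively. At stage $i$, take a unit vector $w$ orthogonal to the vectors already chosen, and choose $v_i^j\in\mathcal C(w)$ with defect less than $c_j$.

These vectors have length at most $L$ and span a parallelepiped of volume at least $\varepsilon^d$. Along a subsequence they converge to a basis $(v_i)$. By (F1),
$$b(\exp_xv_i)=b(x)+\langle\nabla b(x),v_i\rangle.$$
Convexity then makes $b$ affine on the segment. ∎

### Case 2: analytic metrics

We claim that for some $c>0$ every point is $c$-good for every origin. Suppose not. Move a sequence of counterexamples into a compact set by isometries, and pass to a subsequence. Lemma 5 then gives $x,\xi,b$ and a basis $(v_i)$.

Let $\gamma$ and $\gamma_i$ be the unit-speed rays to $\xi$ from $x$ and from $y_i=\exp_xv_i$. The derivative of $b$ along $[x,y_i]$ is the same at both ends. So the finite angles of the triangle $(x,y_i,\xi)$ sum to $\pi$. By (F2), $\gamma$ and $\gamma_i$ bound a flat, totally geodesic half-strip. Consequently
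$$\gamma_i(t)=\exp_{\gamma(t)}v_i(t),$$
where $v_i(t)$ is the parallel transport of $v_i$ along $\gamma$. In particular, the Gram matrix of the $v_i(t)$ does not depend on $t$.

Choose isometries $g_m$ such that $g_m\gamma(m)$ stays bounded. Along a subsequence, $g_m\gamma(m+\cdot)$ and $g_m\gamma_i(m+\cdot)$ converge to complete geodesics $\sigma$ and $\sigma_i$. Each $\sigma_i$ is parallel to $\sigma$. Moreover $\sigma_i(0)=\exp_{\sigma(0)}u_i$, where $(u_i)$ has the same Gram matrix as $(v_i)$ and is therefore a basis.

Let $\mathcal P$ be the union of the geodesics parallel to $\sigma$. We show that $\mathcal P$ has interior points. Put $z_0=\sigma(0)$ and
$$z_i=\exp_{z_{i-1}}\big(t_i\exp_{z_{i-1}}^{-1}\sigma_i(0)\big),\qquad i=1,\dots,d.$$
The smooth map $(t_1,\dots,t_d)\mapsto z_d$ has partial derivatives $u_i$ at $0$, so it is a local diffeomorphism there. By convexity of $\mathcal P$, it sends $[0,1]^d$ into $\mathcal P$. Thus $\mathcal P$ contains a ball $B(p,\eta)$.

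By (F3), the Busemann function $b_\sigma$ of $\sigma$ agrees on $\mathcal P$ with the $\mathbb R$-coordinate, up to sign and a constant. So $\nabla b_\sigma$ is parallel on $B(p,\eta)$.

Define a unit vector field $Z$ on $M$ by parallel transport of $\nabla b_\sigma(p)$ along the geodesics from $p$. The metric is analytic and $\exp_p$ is an analytic diffeomorphism, so $Z$ is analytic. On $B(p,\eta)$ it equals $\nabla b_\sigma$, so $\nabla Z=0$ there. By analyticity, $\nabla Z=0$ on all of $M$. This contradicts the absence of parallel vector fields. ∎

### Case 3: smooth metrics

We claim that there are $\rho,\eta,c>0$ with the following property. For every origin and every $x$, there is $y\in B(x,\rho)$ such that all points of $B(y,\eta)$ are $c$-good.

Suppose not, and take counterexamples $(o_j,x_j)$ for $\rho=j$ and $\eta=c=1/j$. By cocompactness we may assume that $(x_j)$ is bounded. Then every $y\in M$ is a limit of points $y_j$ that are not $1/j$-good for $o_j$. By Lemma 5, $o_j$ leaves every compact set. Pass to a subsequence with $o_j\to\xi$, and let $b$ be a Busemann function of $\xi$.

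Lemma 5, applied at any $y$, gives a basis of $T_yM$ with $\operatorname{Hess}b(v_i,v_i)=0$. Since $\operatorname{Hess}b\ge0$, it vanishes at $y$. As $y$ was arbitrary, $\nabla b$ is a parallel unit vector field. This contradiction proves the claim.

By uniform irreducibility there are $N$ and $\delta>0$ such that, given $\mathcal F_n$, the process visits a $c$-good point during $[n,n+N]$ with probability at least $\delta$. By (14),
$$P_n\Big(\sum_{m=n}^{n+N}D_m\ge c\Big)\ge\frac{\delta\varepsilon}2.$$
Apply the remark after Lemma 2 to consecutive blocks of $N+1$ steps. Since $R_n=\sum_{m<n}D_m+o(n)$, we obtain
$$\liminf_{n\to\infty}\frac{R_n}n\ge\frac{c\,\delta\,\varepsilon}{2(N+1)}>0\quad\text{a.s.}\qquad∎$$

## References

- **[AK]** J. Armstrong, T. King, *Anomalous recurrence properties of Markov chains on manifolds of negative curvature*, arXiv:2011.03827. Published as *Anomalous recurrence of Markov chains on negatively curved manifolds*, J. Appl. Probab., doi:10.1017/jpr.2022.40. Statements and numbering above follow the arXiv version.
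- **[BH]** M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- **[D]** R. W. R. Darling, *Convergence of martingales on manifolds of negative curvature*, Ann. Inst. H. Poincaré Probab. Statist. 21 (1985), 157–175.
- **[DKW]** D. Denisov, D. Korshunov, V. Wachtel, *Tail behaviour of stationary distribution for Markov chains with asymptotically zero drift*, arXiv:1208.3066.
- **[F]** H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963).
- **[G]** Y. Guivarc'h, *Sur la loi des grands nombres et le rayon spectral d'une marche aléatoire*, Astérisque 74 (1980).
- **[GMMW]** N. Georgiou, M. Menshikov, A. Mijatović, A. Wade, *Anomalous recurrence properties of many-dimensional zero-drift random walks*, Adv. Appl. Probab. 48A (2016).
- **[HI]** E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).
- **[JK]** J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982).
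- **[K]** H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977).
- **[L]** J. Lamperti, *Criteria for the recurrence or transience of stochastic process I*, J. Math. Anal. Appl. 1 (1960).
- **[MPW]** M. Menshikov, S. Popov, A. Wade, *Non-homogeneous Random Walks*, Cambridge University Press, 2016.
- **[Ne]** R. W. Neel, *Martingales arising from minimal submanifolds and other geometric contexts*, Illinois J. Math. 58 (2014), 323–357.
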